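\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\un{\underline}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\Sn{\mathfrak{S}_n}
\newcommand{\pa}{\partial}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\magic}{magic}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lv}{lv}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}

\title[A closed formula in arbitrary rank]{A closed formula in the deformed affine nilHecke algebra of arbitrary rank}
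\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elias, Juteau and Young computed the value of a $q$-deformed affine Demazure operator of type $\tilde A_2$ on a monomial of matching degree. We compute it in type $\tilde A_{n-1}$, for every $n$, every word and every monomial. The answer is assembled from $(n-2)^2$-fold sums of products of quantum binomial coefficients, and the number of these sums is bounded in terms of $n$ alone. At a root of unity we obtain a shorter formula for the ratio between any Demazure operator of top degree and the Frobenius trace of $G(m,m,n)$. In particular, for all $m$ and $n$ we write the Frobenius trace as an explicit product of divided difference operators.
\end{abstract}

\maketitle
\tableofcontents

%========================================================
\section{Introduction}
%========================================================

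The affine Weyl group $W_{\aff}$ of type $\tilde A_{n-1}$ acts on a polynomial ring in $n$ variables through a deformation of its reflection representation. Elias \cite{E} used this deformation, with parameter $q$, to quantize the geometric Satake equivalence; see \cite{ET} for general $n$. Every word $\un w$ of length $\ell$ in the simple reflections gives a composition $\pa_{\un w}$ of divided difference operators, which sends each monomial of degree $\ell$ to a scalar.

At a primitive $2m$-th root of unity, $W_{\aff}$ acts through the complex reflection group $G(m,m,n)$. Elias, Juteau and Young \cite{EJY1} constructed a Frobenius trace $J$ for this action by antisymmetrization. For a word of length $m\binom n2$ the operator $\pa_{\un w}$ is a multiple of $J$. Their Question (4) asks when the multiple is nonzero, and its exact value matters for the study of singular Soergel bimodules. In \cite{EJY2} they solved both problems for $n=3$. For generic $q$ they expressed the scalars through a single sum of products of two quantum binomial coefficients, which they named $\magic$. At a root of unity they found that the multiple is a unit times $m^2$ times a quantum binomial coefficient. For $n\ge4$ we know of no earlier formula, and of no general proof that any word gives a nonzero multiple of $J$.

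This paper removes the restriction on $n$. Theorem \ref{thm:main} evaluates $\pa_{\un w}$ on every monomial of degree $\ell$, with no parity cases or edge cases. The role of $\magic$ is played by an explicit function $\magic_n$, built from sums over $(n-2)^2$ free indices. When $\un w$ represents a dominant translation times the longest element of the finite Weyl group, the scalar is one value of $\magic_n$, up to an explicit unit. In general it is an explicit combination of such values, and the number of values needed does not grow with $\ell$. This is the sense in which our formula is closed.

Theorem \ref{thm:rou} gives the multiple of $J$ for every word of length $m\binom n2$. It is always divisible by $m^{n-1}$. For the words just mentioned it is a unit times
\[ m^{n-1}\sum_{k}\ \prod_{j+s\le n-1}\qb{p_s^{(j)}}{k_{j,s}}, \]
where the sum has $\binom{n-2}2$ free indices and the upper entries are affine functions of them. For $n=3$ only one binomial coefficient is left, as in \cite{EJY2}. For one particular word the multiple is exactly $m^{n-1}$. In the notation of \S\ref{sec:prelims} and \S\ref{sec:recursions} this reads
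\[ \frac{\sum_{h\in G(m,m,n)}\det(h)\,h}{\prod_{i<j}(y_i^m-y_j^m)}
=\pi^{(m-1)(n-1)}\,C_1^{m-1}C_2^{m-1}\cdots C_{n-1}^{m-1}\,D_{w_0}, \]
where $C_k$ is a cyclic product of $k$ divided differences and a rotation (Corollary \ref{cor:trace}). So the Frobenius trace lies in the exotic nilCoxeter algebra of \cite{EJY1} for all $m$ and $n$.

\begin{rem}
Two limitations should be stated. For $n=3$ our general formula is a bounded combination of single sums, and is less compact than the case-by-case formula of \cite{EJY2}. For $n\ge4$ we compute the multiple of $J$ exactly, but we do not reduce its nonvanishing to a list of inequalities.
\end{rem}

\subsection{On the proof}

The proof in \cite{EJY2} verifies a formula, found by experiment, against a recursion on length. We derive ours in three steps.

First, a deformed Monk rule reduces the problem to symmetric polynomials, at the cost of descending at most $\binom n2$ steps in the Bruhat order. Some Schubert calculus of this kind is to be expected. For words in the finite Weyl group, our scalars are the entries of the inverse Schubert--Kostka matrix studied by Postnikov and Stanley \cite{PS}.

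Second, an operator which is nonzero on symmetric polynomials factors into a piece of length at most $\binom n3$ and a translation. We show that applying such an operator amounts to pairing with a graded $k$-Schur function, in the form given by Blasiak, Morse, Pun and Summers \cite{BMPS}. This handles the short piece, and it also supplies the special word above.

Third, translations act by monomials in the difference operators which Di Francesco and Kedem \cite{DK2,DK3} used to represent the quantum $Q$-system. We compute their matrix entries in the basis of $q$-Whittaker polynomials. The norms of these polynomials account for the quantum factorials observed in \cite{EJY2}, and for the factor $m^{n-1}$.

\subsection{Organization of the paper}

We define $\magic_n$ in \S\ref{sec:magic} and identify it as a matrix entry. Demazure operators first appear in \S\ref{sec:prelims}, where we normalize them. The Monk rule and the factorizations are in \S\ref{sec:recursions}. The formula for generic $q$ is in \S\ref{sec:formula}, and its specialization is in \S\ref{sec:rou}. No result of \cite{EJY2} is used in the proofs.

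%========================================================
\section{Magic in higher rank}\label{sec:magic}
%========================================================

\begin{notation}
Fix $n\ge2$ and put $t=q^2$. For $N\in\ZZ$ and $k\in\NN=\ZZ_{\ge0}$ let
\[ (t)_k=\prod_{r=1}^k(1-t^r),\qquad \binom Nk_t=\prod_{r=1}^k\frac{1-t^{N+1-r}}{1-t^r},\qquad \qb Nk=q^{-k(N-k)}\binom Nk_t. \]
Both binomial coefficients are zero for $k<0$.

Give $\ZZ^n$ its standard basis $\varepsilon_i$ and dot product, and write $|\nu|=\sum\nu_i$. For $1\le i<n$ set
\[ \alpha_i=\varepsilon_i-\varepsilon_{i+1},\qquad \omega_i=\varepsilon_1+\dots+\varepsilon_i,\qquad \nu^{(i)}=\nu\cdot\alpha_i. \]
Call $\nu$ \emph{dominant} if all $\nu^{(i)}\ge0$. Let $L=\bigoplus_{i<n}\ZZ\omega_i$, with dominant part $L^+$, and let $\rho=\sum_{i<n}\omega_i$. For $a,\nu\in L^+$ put
\[ a^*=\sum_{i<n}(n-i)a^{(i)}\omega_i,\qquad (t)_\nu=\prod_{i<n}(t)_{\nu^{(i)}}. \]
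\end{notation}

\begin{defn}\label{def:F}
Let $a,\kappa,\nu\in L^+$. A \emph{configuration} is an array $k=(k_{j,s})$ in $\NN$, indexed by $j,s\ge1$ with $j+s\le n-1$. Writing $x_+=\max(x,0)$, we attach to it the weights
\begin{equation}\label{eq:ps}
p_s=\sum_{i<n}(n-i-s)_+\,a^{(i)}\omega_i-\sum_{j,l}(l-s)_+\,k_{j,l}\,\alpha_j\qquad(s\ge0).
\end{equation}
Define
\begin{equation}\label{eq:F}
F(a,\kappa,\nu)=q^{a\cdot(a^*-\kappa-\nu)}\sum_{k\,:\,p_0=\nu-\kappa}\ \prod_{j,s}\bigl(-q^{1+\kappa^{(j)}+\nu^{(j)}}\bigr)^{k_{j,s}}\qb{p_s^{(j)}}{k_{j,s}}.
\end{equation}
\end{defn}

\begin{defn}\label{def:G}
For $\eta,\beta\in\ZZ^n$ let
\begin{equation}\label{eq:B}
B(\eta,\beta;t)=\sum_d\ \prod_{1\le i<j\le n}\binom{\eta^{(i)}-\sum_{l>j}(d_{i,l}-d_{i+1,l})}{d_{i,j}}_t,
\end{equation}
summed over the arrays $(d_{i,j})_{i<j}$ in $\NN$ with $\sum d_{i,j}(\varepsilon_i-\varepsilon_j)=\beta$. For $\nu\in\ZZ^n$ and $\gamma\in\NN^n-\rho$ let
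\begin{equation}\label{eq:G}
G(\nu,\gamma)=\sum_{\sigma\in\Sn}\sgn(\sigma)\,B\bigl(-\nu-\rho,\ \sigma(\gamma+\rho)-\nu-\rho;\ t^{-1}\bigr).
\end{equation}
Finally, let
\begin{equation}\label{eq:magic}
\magic_n(a,\kappa,\gamma)=\sum_{\nu\in L^+}F(a,\kappa,\nu)\,(t)_\nu\,G(\nu,\gamma).
\end{equation}
\end{defn}

\begin{rem}\label{rem:count}
All these sums are finite. In \eqref{eq:magic} the configuration determines $\nu$. The last coordinate of $\sigma(\gamma+\rho)-\nu-\rho$ is nonnegative, which forces every $d_{i,n}$ to vanish. For each $\sigma$ there remain $\binom{n-1}2$ entries of $k$ and $\binom{n-1}2$ entries of $d$, subject to $n-2$ independent linear equations. This leaves $(n-2)^2$ free indices.
\end{rem}

\begin{ex}\label{ex:magic3}
Let $n=3$ and $a=A_1\omega_1+A_2\omega_2$, and let $\gamma\in L^+$ have size $2A_1+2A_2$. Then $\magic_3(a,0,\gamma)$ equals
\[ \sum_{k=0}^{A_1}(-1)^kq^{k(3A_1+1-2k)}\qb{A_1}k\,(t)_{2A_1-2k}\,(t)_{A_2+k}\binom{2k-2A_1-1}{\gamma_1-2A_1-A_2+k}_{t^{-1}}. \]
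\end{ex}

\subsection{Patterns with a negative top row}

Let $\Lambda$ be the ring of symmetric polynomials in $y_1,\dots,y_n$ over $\QQ(q)$, with elementary symmetric polynomials $e_r$. Write $\mathsf A_\gamma=\sum_\sigma\sgn(\sigma)y^{\sigma\gamma}$, and let $S_\gamma=\mathsf A_{\gamma+\rho}/\mathsf A_\rho$ be the Schur polynomial.

For dominant $\nu$, the \emph{$q$-Whittaker polynomial} $W_\nu$ is the Macdonald polynomial $P_\nu(y;t,0)$, extended to negative weights by $W_{\nu+(1^n)}=e_nW_\nu$. It equals $S_\nu$ plus lower Schur polynomials, with coefficients in $\ZZ[t]$. The tableau formula and the Pieri rule \cite[VI (7.13$'$), (6.24)]{Mac} specialize to
\begin{gather}
W_\nu=\sum_\beta B(\nu,\beta;t)\,y^{\nu-\beta},\label{eq:GT}\\
e_rW_\nu=\sum_{|I|=r}\ \prod_{\substack{1\le i<n\\ i\notin I,\ i+1\in I}}\bigl(1-t^{\nu^{(i)}}\bigr)\,W_{\nu+\varepsilon_I},\label{eq:pieri}
\end{gather}
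where $I\subset\{1,\dots,n\}$ and $\varepsilon_I=\sum_{i\in I}\varepsilon_i$. In \eqref{eq:GT}, the index $d_{i,j}$ counts the entries $j$ in row $i$ of a tableau; this is the Gelfand--Tsetlin sum of \cite{GLO}. Continuing it to nondominant weights gives the inverse transition matrix.

\begin{prop}\label{prop:G}
For $\gamma\in\NN^n-\rho$ we have $S_\gamma=\sum_{\nu\text{ dominant}}G(\nu,\gamma)W_\nu$.
\end{prop}

\begin{proof}
Use \eqref{eq:GT} to define a formal series $W_\eta$ for every $\eta\in\ZZ^n$. For fixed $\beta$, the coefficient $B(\eta,\beta;t)$ is a polynomial in $t^{\eta^{(1)}},\dots,t^{\eta^{(n-1)}}$ over $\QQ(t)$. This has two consequences.
\begin{enumerate}
\item Equation \eqref{eq:pieri} holds for all $\eta$. Indeed, for fixed $\delta$ the coefficient of $y^{\eta+\delta}$ in it is a polynomial identity, valid for all dominant $\eta$.
\item If $\eta^{(i)}\ge0$, then $W_\eta$ is symmetric in $y_i,y_{i+1}$. Indeed, for a fixed value of $\eta^{(i)}$ the equation $B(\eta,\beta;t)=B(\eta,s_i\beta+\eta^{(i)}\alpha_i;t)$ is a polynomial identity in the other variables, valid for dominant $\eta$.
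\end{enumerate}
Let a bar denote $t\mapsto t^{-1}$. For $\nu\in\ZZ^n$ and $f\in\Lambda$, let $\chi_\nu(f)$ be the coefficient of $y^0$ in $f\,\mathsf A_\rho\,\overline W_{-\nu-\rho}$. By (1),
\begin{equation}\label{eq:dualpieri}
\chi_\nu(e_rf)=\sum_{|I|=r}\ \prod_{\substack{1\le i<n\\ i\notin I,\ i+1\in I}}\bigl(1-t^{\nu^{(i)}+1}\bigr)\,\chi_{\nu-\varepsilon_I}(f).
\end{equation}
If $\nu^{(i)}<0$ for some $i$, then $\chi_\nu=0$, since by (2) the series is antisymmetric in $y_i,y_{i+1}$. If $\nu$ is dominant and $\chi_\nu(1)\ne0$, then $-\nu$ is a sum of positive roots, so $\nu=0$. As $\chi_0(1)=1$, we get $\chi_\nu(1)=\delta_{\nu,0}$.

By \eqref{eq:pieri}, the coefficient of $W_\nu$ in $f$ (taken to be zero for nondominant $\nu$) also satisfies \eqref{eq:dualpieri}, and it has the same value at $f=1$. Hence it equals $\chi_\nu(f)$. Finally $\chi_\nu(S_\gamma)=G(\nu,\gamma)$ by definition.
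\end{proof}

\subsection{The quantum $Q$-system}

Let $T_I$ multiply $y_i$ by $t^{-1}$ for each $i\in I$. For $0\le i<n$ and $s\ge0$ define the difference operator
\begin{equation}\label{eq:Qdef}
Q_{i,s}=q^{is}\sum_{|I|=i}\ \prod_{j\in I}y_j^{-s}\prod_{j\in I,\ l\notin I}\frac{y_j}{y_j-y_l}\ T_I.
\end{equation}
In particular $Q_{0,s}=1$. We quote the following from \cite{DK2} and \cite[Theorems 3.3 and 3.6, and \S3.5]{DK3}. The operator $M_{i,-s}$ of \cite{DK3} is $q^{-is}Q_{i,s}$, and the parameter $q$ there is our $q^{-2}$.

\begin{thm}[Di Francesco--Kedem]\label{thm:DK}
We have
\begin{gather}
Q_{i,s}Q_{j,s}=Q_{j,s}Q_{i,s},\qquad Q_{i,s+1}Q_{j,s}=q^{-2\min(i,j)}Q_{j,s}Q_{i,s+1},\label{eq:Qcomm}\\
q^{-2i}Q_{i,s-1}Q_{i,s+1}=Q_{i,s}^2-Q_{i-1,s}Q_{i+1,s}\qquad(1\le i\le n-2,\ s\ge1).\label{eq:Qsys}
\end{gather}
For $1\le i<n$ and $\nu\in L^+$,
\begin{equation}\label{eq:QW}
Q_{i,0}W_\nu=q^{-2\nu\cdot\omega_i}W_\nu,\qquad Q_{i,1}W_\nu=q^{i-2\nu\cdot\omega_i}\bigl(1-t^{\nu^{(i)}}\bigr)W_{\nu-\omega_i}.
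\end{equation}
\end{thm}

The equations \eqref{eq:QW} are limits of results of Macdonald and of Kirillov and Noumi. Multiply \eqref{eq:Qsys} on the right by $Q_{i,s-1}$, apply \eqref{eq:Qcomm}, and cancel $Q_{i,s-1}$ on the left, which is allowed because difference operators form a domain. This gives
\begin{equation}\label{eq:Qsys2}
Q_{i,s+1}Q_{i,s-1}=q^{-2i}\bigl(Q_{i,s}^2-q^2Q_{i-1,s}Q_{i+1,s}\bigr).
\end{equation}

From now on we only use $Q_{i,s}$ with $i+s\le n$. Such an operator preserves $\Lambda$ and $e_n\Lambda$. It therefore acts on $\Lambda/e_n\Lambda$, which has basis $\{W_\nu\}_{\nu\in L^+}$. For $a\in L^+$ put
\begin{equation}\label{eq:Z}
Z_a=q^{\sum_{i<j}i(j-i)a^{(i)}a^{(j)}}\,Q_{1,n-1}^{a^{(1)}}\,Q_{2,n-2}^{a^{(2)}}\cdots Q_{n-1,1}^{a^{(n-1)}}.
\end{equation}

\begin{thm}\label{thm:F}
For $a,\nu\in L^+$ we have, in $\Lambda/e_n\Lambda$,
\[ q^{a\cdot a^*}Z_a\Bigl(\frac{W_\nu}{(t)_\nu}\Bigr)=\sum_{\kappa\in L^+}F(a,\kappa,\nu)\frac{W_\kappa}{(t)_\kappa}. \]
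\end{thm}

We eliminate the $Q_{i,s}$ one value of $s$ at a time. The passage between the quantum $Q$-system and sums of products of binomial coefficients is modelled on \cite{DK1}. Step 2 is a form of the binomial mutation rule of \cite{BZ}.

\begin{proof}
\emph{Step 1: making the operators invertible.} Let $\{\psi_\kappa\}_{\kappa\in L^+}$ be dual to the basis $\{q^{\nu\cdot\nu}W_\nu/(t)_\nu\}$. Its span $V$ is the graded dual of $\Lambda/e_n\Lambda$, and our operators act on $V$ from the right. By \eqref{eq:QW},
\begin{equation}\label{eq:psi}
\psi_\kappa Q_{i,0}=q^{-2\kappa\cdot\omega_i}\psi_\kappa,\qquad \psi_\kappa Q_{i,1}=\psi_{\kappa+\omega_i}.
\end{equation}
Let $\mathcal C=\sum_{j\le n-2}\NN\alpha_j\subset L$. Call a subset of $L$ \emph{bounded} if it lies in a finite union of sets $p-\mathcal C$. Let $\widehat V\supset V$ consist of the formal combinations of symbols $\psi_\kappa$, $\kappa\in L$, with bounded support. Let $\mathcal T$ be the algebra of right operators on $\widehat V$ of the form
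\[ \psi_\kappa\mapsto\sum_pf_p(\kappa)\,\psi_{\kappa+p}, \]
where $p$ runs over a bounded set and each $f_p$ is a Laurent polynomial in $q^{\kappa_1},\dots,q^{\kappa_{n-1}}$ over $\QQ(q)$. An element of $\mathcal T$ is determined by its restriction to $V$. Say that it has \emph{leading weight} $p$ if it is supported on $p-\mathcal C$ and $f_p$ is a nonzero monomial. Such elements are invertible by the geometric series, and leading weights add under multiplication.

We claim that $Q_{i,s}$ extends to an element of $\mathcal T$ of leading weight $s\omega_i$, where $\omega_0=0$. For $s\le1$ use \eqref{eq:psi}. Inductively, the right side of \eqref{eq:Qsys2} extends with leading weight $2s\omega_i$, because $\omega_{i-1}+\omega_{i+1}=2\omega_i-\alpha_i$. Multiplying it on the right by $Q_{i,s-1}^{-1}$ gives the required extension of $Q_{i,s+1}$. The relations \eqref{eq:Qcomm} hold on $V$, and hence in $\mathcal T$.

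\emph{Step 2: one elimination.} Let $L_j\subset L$ be spanned by the $\omega_i$ with $i\le j$. For $p\in L_{n-s-1}$ and $r\in L_{n-s}$ put
\[ X_s(p,r)=q^{p\cdot r}\prod_iQ_{i,s+1}^{p^{(i)}}\prod_iQ_{i,s}^{r^{(i)}}\in\mathcal T. \]
Since $\omega_i\cdot\omega_j=\min(i,j)$, the relations \eqref{eq:Qcomm} and \eqref{eq:Qsys2} become
\begin{gather}
X_s(p,r)X_s(p',r')=q^{r\cdot p'-p\cdot r'}X_s(p+p',r+r'),\label{eq:XX}\\
Q_{i,s+1}=X_{s-1}(2\omega_i,-\omega_i)-qX_{s-1}(2\omega_i-\alpha_i,-\omega_i).\label{eq:exchange}
\end{gather}
We claim that for $s\ge1$
\begin{equation}\label{eq:mutation}
X_s(p,r)=\sum_{k\in\NN^{n-s-1}}\ \prod_j(-q)^{k_j}\qb{p^{(j)}}{k_j}\ X_{s-1}\Bigl(2p+r-\sum_jk_j\alpha_j,\,-p\Bigr).
\end{equation}
The monomial indexed by $k$ has leading weight $(s+1)p+sr-s\sum k_j\alpha_j$, so the sum converges in $\mathcal T$. The claim is clear for $p=0$. Multiply both sides on the right by $q^{-r\cdot\omega_i}Q_{i,s+1}$. The left side becomes $X_s(p+\omega_i,r)$. By \eqref{eq:XX} and \eqref{eq:exchange}, the right side becomes the corresponding sum for $p+\omega_i$, because
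\[ q^{-k}\qb Nk+q^{N+1-k}\qb N{k-1}=\qb{N+1}k\qquad(N\in\ZZ). \]
As $Q_{i,s+1}$ is invertible, \eqref{eq:mutation} holds for $p$ if and only if it holds for $p+\omega_i$. So it holds for all $p$.

\emph{Step 3: iteration.} Put $a_{<i}=\sum_{j<i}a^{(j)}\omega_j$. We show by descending induction on $s$ that
\begin{equation}\label{eq:iterate}
Z_{a_{<n-s}}=\sum_{(k_{j,l})_{l>s}}\ \prod_{l>s}\prod_j(-q)^{k_{j,l}}\qb{p_l^{(j)}}{k_{j,l}}\ X_s(p_s,-p_{s+1}).
\end{equation}
Here $p_s$ lies in $L_{n-s-1}$ and involves only the $k_{j,l}$ with $l>s$. The monomial $X_s(p_s,-p_{s+1})$ has leading weight $(a_{<n-s})^*-\sum_{l>s}\sum_j l\,k_{j,l}\alpha_j$, so the sum converges.

For $s=n-1$ both sides are $1$. Assume \eqref{eq:iterate} for some $s\ge1$, and put $c=a^{(n-s)}\omega_{n-s}$. The roots occurring in $p_s$ are orthogonal to $c$, so
\[ p_s\cdot c=\sum_{i<n-s}i(n-s-i)\,a^{(i)}a^{(n-s)} \]
does not depend on $k$. Multiply \eqref{eq:iterate} on the right by $q^{p_s\cdot c}X_s(0,c)$. The left side becomes $Z_{a_{<n-s+1}}$, by \eqref{eq:Z}. On the right, $X_s(p_s,-p_{s+1})$ becomes $X_s(p_s,c-p_{s+1})$. Now apply \eqref{eq:mutation} together with
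\[ p_{s-1}=2p_s-p_{s+1}+c-\sum_jk_{j,s}\alpha_j, \]
which follows from \eqref{eq:ps}. The result is \eqref{eq:iterate} for $s-1$.

Finally take $s=0$. By \eqref{eq:psi}, $\psi_\kappa X_0(p_0,-p_1)=q^{p_1\cdot(\kappa+\nu)}\psi_\nu$ with $\nu=\kappa+p_0$. Passing to the basis $W_\nu/(t)_\nu$ multiplies this matrix entry by $q^{\kappa\cdot\kappa-\nu\cdot\nu}=q^{-p_0\cdot(\kappa+\nu)}$. Since $p_0-p_1=a-\sum k_{j,s}\alpha_j$, we arrive at \eqref{eq:F}.
\end{proof}

Combining this with Proposition \ref{prop:G} gives the meaning of $\magic_n$.

\begin{cor}\label{cor:magic}
For $a\in L^+$ and $\gamma\in\NN^n-\rho$ we have, in $\Lambda/e_n\Lambda$,
\[ q^{a\cdot a^*}Z_a(S_\gamma)=\sum_{\kappa\in L^+}\magic_n(a,\kappa,\gamma)\frac{W_\kappa}{(t)_\kappa}. \]
\end{cor}

%========================================================
\section{Preliminaries}\label{sec:prelims}
%========================================================

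We follow the conventions of \cite{EJY1,EJY2}. Let $z$ be a variable with $z^n=q^{-2}$, and let $R=\ZZ[z^{\pm1}][x_i:i\in\ZZ/n\ZZ]$. We extend scalars when convenient. The simple reflection $s_i$ sends $x_i\mapsto zx_{i+1}$ and $x_{i+1}\mapsto z^{-1}x_i$, and fixes the other variables. The Demazure operators are
\[ \pa_i(f)=\frac{f-s_if}{x_i-zx_{i+1}},\qquad \pa_{\un w}=\pa_{i_1}\circ\cdots\circ\pa_{i_\ell}\quad\text{for }\un w=(i_1,\dots,i_\ell). \]
They square to zero and satisfy the braid relations up to powers of $z$ \cite[\S4.1]{EJY1}. Thus a nonreduced word gives zero, and reduced words for the same element give proportional operators.

\begin{notation}
For $i\in\ZZ$ put $y_i=z^ix_i$, so that $y_{i-n}=ty_i$. Let $\widehat W$ be the group of bijections $w$ of $\ZZ$ with $w(i+n)=w(i)+n$, acting on $R$ by $w(y_i)=y_{w(i)}$. It is the semidirect product of $W_{\aff}$ with the group generated by $\pi\colon i\mapsto i+1$, and the action of $W_{\aff}$ is the one above. Let $w_0$ be the longest element of $\Sn\subset W_{\aff}$.

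The \emph{level} $\lv(i)$ is the integer with $1\le i-n\lv(i)\le n$. An \emph{inversion} of $w$ is a pair $i<j$ with $w(i)>w(j)$. Let $c_i(w)$ count the inversions with first entry $i$. It depends only on $i$ modulo $n$, and $\ell(w)=c_1(w)+\dots+c_n(w)$; see \cite[\S8.3]{BB}.
\end{notation}

\begin{defn}
Let $w=\pi^js_{i_1}\cdots s_{i_\ell}$ with $\ell=\ell(w)$. Expand $\pi^j\pa_{i_1}\cdots\pa_{i_\ell}$ as $\sum_{v\le w}v\circ f_v$, with rational functions $f_v$. Then $f_w$ is a power of $z$ divided by
\[ \Delta_w=\prod_{\substack{\text{inversions }(i,j)\text{ of }w\\ 1\le i\le n}}(y_i-y_j). \]
Let $D_w$ be the multiple of this operator for which $f_w=1/\Delta_w$. Let $\phi_w(f)$ be the constant term of $D_w(f)$.
\end{defn}

The operator $D_w$ depends only on $w$. We have $D_{\pi w}=\pi D_w$ and $\phi_{\pi w}=\phi_w$. For $1\le i\le n$, the operator $D_{s_i}=z^{-i}\pa_i$ is the ordinary divided difference in $y_i,y_{i+1}$. Every $s_i$ fixes $e_n=y_1\cdots y_n$, so $\phi_w$ kills the multiples of $e_n$.

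\begin{lem}\label{lem:product}
If $\ell(uv)=\ell(u)+\ell(v)$, then
\[ D_uD_v=t^{-E(u,v)}D_{uv},\qquad\text{where}\quad E(u,v)=\sum_{r=1}^nc_{v(r)}(u)\,\lv(v(r)). \]
Otherwise $D_uD_v=0$.
\end{lem}

\begin{proof}
Only the scalar is in question. The inversions of $uv$ are those of $v$, together with the pairs $(r,r')$ such that $(v(r),v(r'))$ is an inversion of $u$. For $1\le r\le n$ there are $c_{v(r)}(u)$ pairs of the second kind. For each of them, $v(y_r-y_{r'})$ is $t^{-\lv(v(r))}$ times the corresponding factor of $\Delta_u$. Hence $\Delta_{uv}=t^{-E(u,v)}v^{-1}(\Delta_u)\Delta_v$. Now compare the coefficients of $uv$.
\end{proof}

Applying the lemma one letter at a time gives the dictionary between the two normalizations.

\begin{cor}\label{cor:dictionary}
Let $\un w=(i_1,\dots,i_\ell)$ be a reduced word for $w$, with letters in $\{1,\dots,n\}$. Then $\pa_{\un w}=z^{e(\un w)}D_w$, where
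\[ e(\un w)=\sum_{r=1}^\ell\Bigl(i_r-n\lv\bigl(s_{i_\ell}\cdots s_{i_{r+1}}(i_r)\bigr)\Bigr). \]
\end{cor}

%========================================================
\section{Recursions and factorizations}\label{sec:recursions}
%========================================================

\subsection{A deformed Monk rule}

Let $v\lessdot w$ be a cover in the Bruhat order. Then $w=vs_{ij}$ for a unique pair $i<j$ with $1\le i\le n$, where $s_{ij}$ is the reflection exchanging $i$ and $j$. Put
\[ h=\#\{r>j: v(i)<v(r)<v(j)\}, \]
and for $1\le p\le n$ define
\begin{equation}\label{eq:wt}
\wt_p(w,v)=\begin{cases} t^{h\lv(j)}&\text{if }p=i,\\ -t^{(h+1)\lv(j)}&\text{if }p\equiv j \pmod n,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The next lemma is the Chevalley formula of Kostant and Kumar \cite{KK}, with the powers of $t$ made explicit.

\begin{lem}\label{lem:monk}
We have $\phi_w(y_pf)=\sum_{v\lessdot w}\wt_p(w,v)\,\phi_v(f)$. The sum has at most $2n(n-1)$ terms.
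\end{lem}

\begin{proof}
Apply the rule $\pa_k(yf)=\pa_k(y)f+s_k(y)\pa_k(f)$ along a reduced word for $w$. One term is $w(y_p)D_w(f)$, which has constant term zero. In each other term one letter has been deleted. Such a term vanishes unless the shorter word is reduced, and each cover $v\lessdot w$ arises from exactly one deletion.

Fix a cover. After moving a power of $\pi$ across the deleted letter, we have length-additive factorizations $w=w's_1w''$ and $v=w'w''$ with $w''(i)=1$ and $w''(j)=2$. Since $E(s_1,w'')=0$, Lemma \ref{lem:product} shows that the corresponding term is
\[ t^{E(w',s_1w'')-E(w',w'')}\,D_{s_1}(w''y_p)\,D_v(f). \]
The scalar $D_{s_1}(w''y_p)$ is $1$ for $p=i$, is $-t^{\lv(j)}$ for $p\equiv j$, and is zero otherwise. The two sums $E$ differ only in the summand with $r\equiv j$, where $w''(r)$ has level $-\lv(j)$. So their difference is $\lv(j)\,(c_2(w')-c_1(w'))$.

As $w'(1)<w'(2)$, the number $c_2(w')-c_1(w')$ counts the $r\in\ZZ$ with $v(i)<v(r)<v(j)$ and $w''(r)>2$. Every inversion of $w''$ is an inversion of $v$. Therefore, whenever $v(i)<v(r)<v(j)$,
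\begin{equation}\label{eq:between}
r>i\implies w''(r)>1,\qquad r<j\implies w''(r)<2.
\end{equation}
Hence $c_2(w')-c_1(w')=h$, which proves the formula.

If $j-i$ and $v(j)-v(i)$ both exceeded $n$, then $r=i+n$ would contradict \eqref{eq:between}. So $j-i<n$ or $w(i)-w(j)<n$, and the bound follows.
\end{proof}

\begin{defn}
For $1\le p_1\le\dots\le p_k\le n$ let
\[ \ch(w,v;y_{p_1}\cdots y_{p_k})=\sum_{w=v_0\gtrdot v_1\gtrdot\dots\gtrdot v_k=v}\ \prod_{r=1}^k\wt_{p_r}(v_{r-1},v_r), \]
and extend linearly in the last argument. Call $g\in\widehat W$ \emph{Grassmannian} if $g(1)<\dots<g(n)$.
\end{defn}

If $v$ is not Grassmannian, it has a right descent in $\Sn$, so $D_v$ kills $\Lambda$. Iterating Lemma \ref{lem:monk} therefore gives
\begin{equation}\label{eq:tosym}
\phi_w(f'f)=\sum_{g\text{ Grassmannian}}\ch(w,g;f')\,\phi_g(f)\qquad(f'\in R,\ f\in\Lambda).
\end{equation}

\subsection{Splitting off a translation}

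For Grassmannian $g$ and $1\le p\le n$, counting inversions gives
\begin{equation}\label{eq:code}
c_p(g)=\sum_{1\le r<p}\Bigl\lfloor\frac{g(p)-g(r)}n\Bigr\rfloor.
\end{equation}
The \emph{shape} of $g$ is $\sh(g)=(c_n(g),\dots,c_1(g))\in L^+$. It has size $\ell(g)$.

\begin{defn}
For $a\in L$ let $\tau_a\in\widehat W$ send $p$ to $p+na_{n+1-p}$ for $1\le p\le n$. For Grassmannian $g$ define $a(g)\in L^+$ and $\bar g\in\widehat W$ by
\[ a(g)^{(i)}=\Bigl\lfloor\frac{g(n+1-i)-g(n-i)}n\Bigr\rfloor,\qquad g=\bar g\,\tau_{a(g)}. \]
\end{defn}

Consecutive values among $\bar g(1),\dots,\bar g(n)$ increase by less than $n$. Thus $\bar g$ is Grassmannian, and $\ell(\bar g)\le\sum_{r<p}(p-r-1)=\binom n3$ by \eqref{eq:code}. This factorization is the counterpart of the removal of $k$-rectangles by Lapointe and Morse \cite{LM1}.

\begin{prop}\label{prop:translation}
Let $g$ be Grassmannian and $a=a(g)$. On $\Lambda$ we have
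\[ D_g=t^{\sh(\bar g)\cdot a}\,D_{\bar g}\circ q^{a\cdot a^*}Z_a. \]
\end{prop}

\begin{proof}
Let $g'$ be any Grassmannian element and let $a\in L^+$ be arbitrary. By \eqref{eq:code}, $g'\tau_a$ is Grassmannian of shape $\sh(g')+a^*$. So lengths add, and Lemma \ref{lem:product} gives
\begin{equation}\label{eq:gtau}
D_{g'}D_{\tau_a}=t^{-\sh(g')\cdot a}D_{g'\tau_a}.
\end{equation}
It remains to show that $Z'_a:=q^{-a\cdot a^*}D_{\tau_a}$ agrees with $Z_a$ on $\Lambda$. By \eqref{eq:gtau} we have $Z'_{a+c}=q^{a^*\cdot c-a\cdot c^*}Z'_aZ'_c$. For $i\le j$ we have $\omega_i^*\cdot\omega_j-\omega_i\cdot\omega_j^*=i(j-i)$. Comparing with \eqref{eq:Z}, we may assume that $a=\omega_i$.

Now $\tau_{\omega_i}=u\pi^i$, where $u\in\Sn$ has one-line notation $n-i+1,\dots,n,1,\dots,n-i$, and $E(u,\pi^i)=i(n-i)$. For $f\in\Lambda$, the polynomial $\pi^if=T_{\{1,\dots,i\}}f$ is invariant under $\mathfrak S_i\times\mathfrak S_{n-i}$. Since $u$ is the longest minimal coset representative for this subgroup, the classical symmetrization formula for divided differences gives
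\[ D_u\pi^if=\sum_{|I|=i}\frac{T_If}{\prod_{j\in I,\,l\notin I}(y_j-y_l)}=q^{-i(n-i)}Q_{i,n-i}f. \]
Hence $D_{\tau_{\omega_i}}f=q^{i(n-i)}Q_{i,n-i}f$, as required.
\end{proof}

\subsection{Cyclic words and $k$-Schur functions}

For $1\le k<n$ put
\[ \sigma_k=s_{n-k}\cdots s_{n-1}\pi^{-1},\qquad C_k=D_{s_{n-k}}\cdots D_{s_{n-1}}\pi^{-1}. \]
By Lemma \ref{lem:product}, $C_k=D_{\sigma_k}$. A prime on a partition denotes its conjugate. The reduced words in the next lemma are those of \cite{LM2}, up to a diagram automorphism.

\begin{lem}\label{lem:cyclic}
Let $\nu\in L^+$ and $\nu'=(\lambda_1,\dots,\lambda_r)$. The Grassmannian elements of shape $\nu$ are the elements $g=\pi^j\sigma_{\lambda_r}\cdots\sigma_{\lambda_1}$ with $j\in\ZZ$, and $D_g=\pi^jC_{\lambda_r}\cdots C_{\lambda_1}$.
\end{lem}

\begin{proof}
The values of $h\sigma_k$ at $1,\dots,n$ are
\[ h(n-k)-n,\ h(1),\dots,h(n-k-1),\ h(n-k+1),\dots,h(n). \]
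By \eqref{eq:code}, the shape of a Grassmannian $h$ has at most $k$ nonzero parts if and only if $h(n-k)<h(1)+n$. It follows that $h\mapsto h\sigma_k$ is a bijection from such elements to the Grassmannian elements whose shape has exactly $k$ nonzero parts, and that it adds $\omega_k$ to the shape. In particular lengths add. Moreover $E(h,\sigma_k)=-c_{n-k}(h)=0$. The elements of shape $0$ are the powers of $\pi$, so the lemma follows by induction on $r$.
\end{proof}

For a partition $\lambda=(\lambda_1,\dots,\lambda_r)$ with parts less than $n$, put
\[ \Omega_\lambda(u)=\prod_{1\le i<j\le r}(1-u_j/u_i)\prod_{\substack{1\le i<j\le r\\ \lambda_i+j-i\ge n}}(1-tu_j/u_i)^{-1}, \]
expanded in powers of the $u_j/u_i$ with $i<j$. We write $[u^\lambda]$ for coefficient extraction. For a symmetric function $f$, let $\tilde f$ be its image under the ring map which multiplies the $k$-th power sum by $(-1)^{k-1}(1-t^k)$.

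\begin{thm}\label{thm:catalan}
Let $g$ be Grassmannian and $\lambda=\sh(g)'$. For every symmetric function $f$ of degree $\ell(g)$,
\[ \phi_g\bigl(f(y_1,\dots,y_n)\bigr)=[u^\lambda]\ \tilde f(u_1,\dots,u_r)\,\Omega_\lambda(u). \]
\end{thm}

\begin{proof}
For $1\le e\le n$ let $H_e(u)=\prod_{p=n-e+1}^n(1-y_p/u)^{-1}$, a series in $u^{-1}$. Suppose that $\Phi(u)$ is a polynomial in $u$ whose coefficients are symmetric in $y_{n-k},\dots,y_n$. Then
\begin{equation}\label{eq:residue}
D_{s_{n-k}}\cdots D_{s_{n-1}}\Phi(y_n)=(-1)^k\,[u^k]\,\Phi(u)H_{k+1}(u).
\end{equation}
Indeed, for $\Phi=u^j$ both sides are $(-1)^k$ times the complete symmetric polynomial of degree $j-k$ in $y_{n-k},\dots,y_n$.

We use plethystic notation, with $Y=y_1+\dots+y_n$ and $U=u_1+\dots+u_r$. We claim that for homogeneous $f$ of any degree
\begin{equation}\label{eq:catalan}
C_{\lambda_r}\cdots C_{\lambda_1}f[Y]=(-1)^{|\lambda|}\,[u^\lambda]\ f[Y+(t-1)U]\,\Omega_\lambda(u)\prod_{i=1}^rH_{e(i)}(u_i),
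\end{equation}
where $e(i)=\min(n,\lambda_i+r+1-i)$. This is trivial for $r=0$. To append a part $k\le\lambda_r$, first apply $\pi^{-1}$. It sends $Y$ to $Y+(t-1)y_n$, and
\[ H_e(u)\mapsto(1-y_n/u)H_{e+1}(u)\quad(e<n),\qquad H_n(u)\mapsto\frac{1-y_n/u}{1-ty_n/u}H_n(u). \]
Every $H_e$ which now appears has $e\ge k+1$, so it is symmetric in $y_{n-k},\dots,y_n$, as is $Y$. Replace the other occurrences of $y_n$ by $u_{r+1}$. The result is a power series in $u_{r+1}$ and the $y_p$ which is homogeneous, and hence a polynomial. So \eqref{eq:residue} applies. A denominator $1-tu_{r+1}/u_i$ appears exactly when $\lambda_i+r+1-i\ge n$. This proves \eqref{eq:catalan} for the longer partition.

Now set $y=0$, and use Lemma \ref{lem:cyclic} and $f[(t-1)U]=(-1)^{\deg f}\tilde f(u)$.
\end{proof}

\begin{rem}
By \cite[Definition 2.2 and Theorem 2.4]{BMPS}, the right side of Theorem \ref{thm:catalan} is the Hall pairing of $\tilde f$ with the graded $k$-Schur function $s_\lambda^{(n-1)}(X;t)$. So the grading parameter of $k$-Schur functions matches the deformation parameter of \cite{E}. At $t=1$ these functions are Schubert classes of the affine Grassmannian, by Lam \cite{Lam}. A different description of them, by rotations and isobaric Demazure operators, appears in \cite{BMP}.
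\end{rem}

\begin{defn}
For $g$ Grassmannian, $\lambda=\sh(g)'$ and $\kappa\in L^+$, let
\[ K(g,\kappa)=[u^\lambda]\ P_{\kappa'}(u_1,\dots,u_r;t)\,\Omega_\lambda(u)\ \in\ZZ[t], \]
where $P_{\kappa'}(u;t)$ is the Hall--Littlewood polynomial.
\end{defn}

\begin{cor}\label{cor:K}
Let $g$ be Grassmannian and $\nu\in L^+$.
\begin{enumerate}
\item We have $\phi_g(W_\nu)=(t)_\nu K(g,\nu)$.
\item We have $K(g,\sh(g))=1$, and $K(g,\nu)=0$ unless $\nu\le\sh(g)$ in the dominance order.
\item With $a=a(g)$, we have $K(g,\nu)=t^{\sh(\bar g)\cdot a}\sum_\kappa K(\bar g,\kappa)F(a,\kappa,\nu)$.
\end{enumerate}
\end{cor}

\begin{proof}
Macdonald's duality \cite[VI (5.1)]{Mac} says that $\widetilde W_\nu=(t)_\nu P_{\nu'}(u;t)$, which gives (1). The monomial $u^{\nu'}$ has coefficient $1$ in $P_{\nu'}$, and all other exponents in $P_{\nu'}\Omega_\lambda$ are obtained from $\nu'$ by subtracting positive roots. This gives (2), since conjugation reverses dominance. Part (3) follows from (1), Proposition \ref{prop:translation} and Theorem \ref{thm:F}.
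\end{proof}

%========================================================
\section{A closed formula for scalars in arbitrary rank}\label{sec:formula}
%========================================================

\subsection{The formula}

For $\delta\in\NN^n$ with $\delta_i\le n-i$, put $E_\delta=\prod_ie_{\delta_i}(y_{i+1},\dots,y_n)$. Recall that nonreduced words act by zero.

\begin{thm}\label{thm:main}
Let $n\ge2$. Let $\un w$ be a reduced word for $w\in W_{\aff}$, and let $b\in\NN^n$ with $|b|=\ell(w)$. Then
\[ \pa_{\un w}(x_1^{b_1}\cdots x_n^{b_n})=z^{e(\un w)-\sum_i ib_i}\,D_w(y^b), \]
and
\begin{multline}\label{eq:main}
D_w(y^b)=\sum_{\delta,\,g,\,\kappa}(-1)^{|\delta|}\,\ch(w,g;E_\delta)\ t^{\sh(\bar g)\cdot a(g)}\,K(\bar g,\kappa)\\
\times\magic_n\bigl(a(g),\kappa,b-\delta\bigr).
\end{multline}
Here $0\le\delta_i\le n-i$, the element $g\le w$ is Grassmannian of length $\ell(w)-|\delta|$, and $\kappa\in L^+$ has size $\ell(\bar g)$. The number of triples $(\delta,g,\kappa)$, and the number of chains defining each $\ch(w,g;E_\delta)$, are bounded in terms of $n$ alone. For fixed $n$ only finitely many polynomials $K(\bar g,\kappa)$ occur.
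\end{thm}

In one family the outer sum disappears.

\begin{thm}\label{thm:pure}
If $w=\pi^j\tau_aw_0$ with $a\in L^+$, and $|b|=\ell(w)$, then
\[ D_w(y^b)=\magic_n(a,0,b-\rho). \]
\end{thm}

\begin{ex}
Let $n=3$ and $\un w=(1,2,3,1,3,2,1)$, which is $\un w(3,3,1)$ in \cite{EJY2}. Then $w=\pi^{-3}\tau_\rho w_0$ and $e(\un w)=16$. By Example \ref{ex:magic3}, the values of $\pa_{\un w}(x_1^kx_2^{7-k})$ for $k=1,2,3$ are
\[ (t)_2,\qquad -z^4(1-t+t^2)\,(t)_2,\qquad z^2\,(t)_2. \]
These agree with the formula of \cite{EJY2} in the standard regime.
\end{ex}

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first equation is Corollary \ref{cor:dictionary}. For the second we start from a classical interpolation identity. The product $\prod_{i<j}(y_{\sigma(i)}-y_j)$ vanishes unless $\sigma\in\Sn$ is the identity, when it equals $\mathsf A_\rho$. Therefore
\[ y^b=\frac1{\mathsf A_\rho}\sum_{\sigma\in\Sn}\sgn(\sigma)\prod_iy_{\sigma(i)}^{b_i}\prod_{i<j}(y_{\sigma(i)}-y_j)=\sum_\delta(-1)^{|\delta|}E_\delta\,S_{b-\delta}. \]
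Note that $b-\delta\in\NN^n-\rho$. By \eqref{eq:tosym},
\[ D_w(y^b)=\sum_{\delta,g}(-1)^{|\delta|}\ch(w,g;E_\delta)\,\phi_g(S_{b-\delta}). \]
Since $\phi_{\bar g}$ kills $e_n\Lambda$, Proposition \ref{prop:translation} and Corollaries \ref{cor:magic} and \ref{cor:K}(1) give
\begin{equation}\label{eq:gschur}
\phi_g(S_\gamma)=t^{\sh(\bar g)\cdot a(g)}\sum_\kappa K(\bar g,\kappa)\magic_n(a(g),\kappa,\gamma).
\end{equation}
This proves \eqref{eq:main}.

There are $n!$ choices of $\delta$. Each chain has $|\delta|\le\binom n2$ steps, with at most $2n(n-1)$ choices per step by Lemma \ref{lem:monk}. Finally, $K(\bar g,\kappa)$ depends only on the partitions $\sh(\bar g)$ and $\kappa$, which have size at most $\binom n3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pure}]
For Grassmannian $g$, Lemma \ref{lem:product} gives $D_{gw_0}=D_gD_{w_0}$. Also $D_{w_0}(y^b)=S_{b-\rho}$. Apply \eqref{eq:gschur} to $g=\pi^j\tau_a$, for which $\bar g=\pi^j$.
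\end{proof}

%========================================================
\section{Evaluation at a root of unity}\label{sec:rou}
%========================================================

Let $m\ge2$, and specialize $z$ to a primitive $nm$-th root of unity $\zeta\in\CC$. Then $t$ is a primitive $m$-th root of unity, and we choose its square root $q$ so that $q^m=-1$. In the coordinates $y_1,\dots,y_n$, the group $W_{\aff}$ acts through the usual monomial matrices of $G(m,m,n)$. Up to normalization, the Frobenius trace of \cite[Theorem 3.22]{EJY1} is
\[ J(f)=\frac1{m^{n-1}}\cdot\frac{\sum_{h\in G(m,m,n)}\det(h)\,h(f)}{\prod_{i<j}(y_i^m-y_j^m)}. \]

\begin{notation}
Put $N=m\binom n2$ and $\theta=(m-1)\rho$. For $w\in W_{\aff}$ of length $N$ let $\xi_m(w)=D_w(y^{m\rho})$.
\end{notation}

By Corollary \ref{cor:dictionary}, a reduced word $\un w$ for $w$ sends the staircase monomial $x^{m\rho}$ to $\zeta^{e(\un w)-m\binom{n+1}3}\xi_m(w)$.

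\subsection{Statement of the result}

\begin{thm}\label{thm:rou}
Let $w\in W_{\aff}$ have length $N$. Then $D_w=\xi_m(w)J$, and
\begin{equation}\label{eq:xi}
\xi_m(w)=m^{n-1}\sum_g\ch(w,g;y^\rho)\,K(g,\theta)\ \in\ m^{n-1}\ZZ[t],
\end{equation}
summed over the Grassmannian $g\le w$ of length $N-\binom n2$. With $a=a(g)$ and $p_s$ as in \eqref{eq:ps},
\begin{equation}\label{eq:Krou}
K(g,\theta)=\sum_\kappa q^{a\cdot(a^*+2\sh(\bar g)-\kappa-\theta)}K(\bar g,\kappa)\sum_{k\,:\,p_0=\theta-\kappa}\ \prod_{j,s}q^{\kappa^{(j)}k_{j,s}}\qb{p_s^{(j)}}{k_{j,s}}.
\end{equation}
If $w=gw_0$ with $g$ Grassmannian, then $\xi_m(w)=m^{n-1}K(g,\theta)$, and this vanishes unless $\sh(g)\ge\theta$. In particular, if $w=\pi^j\tau_aw_0$ with $a\in L^+$, then
\begin{equation}\label{eq:xipure}
\xi_m(w)=m^{n-1}q^{a\cdot(a^*-\theta)}\sum_{k\,:\,p_0=\theta}\ \prod_{j,s}\qb{p_s^{(j)}}{k_{j,s}}.
\end{equation}
\end{thm}

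The sums over $k$ have $\binom{n-1}2-(n-2)=\binom{n-2}2$ free indices.

\begin{cor}\label{cor:trace}
Let $m,n\ge2$ and $r=(m-1)(n-1)$. Let $\lambda=(\lambda_1,\dots,\lambda_r)$ be the partition in which each of $n-1,\dots,2,1$ occurs $m-1$ times. Let $\un b_i=(i-\lambda_i,\dots,i-2,i-1)$, with letters read modulo $n$, and let $\un w_0$ be a reduced word for $w_0$. Then the concatenation $\un b_r\cdots\un b_1\un w_0$ is a reduced word for an element $w$ with
\[ D_w=\pi^r\,C_1^{m-1}C_2^{m-1}\cdots C_{n-1}^{m-1}D_{w_0}=m^{n-1}J. \]
Hence $J$ lies in the algebra generated by $\pa_1,\dots,\pa_n$, and spans its component of degree $-N$.
\end{cor}

\begin{ex}
For $n=3$ and $m=2$ the corollary gives $\un w=(1,2,3,1,2,1)$, with $e(\un w)=13$. So $\pa_{\un w}(x_1^4x_2^2)=4\zeta^5$, in agreement with \cite{EJY2}. For $n=4$ and $m=2$ it gives the word $(2,4,1,2,3,4,1,2,1,3,2,1)$.
\end{ex}

\begin{ex}
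Write $A_i=a^{(i)}$. For $n=3$, the length condition in \eqref{eq:xipure} forces $m=2d+1$ and $A_1+A_2=3d$, and
\[ \xi_m(w)=m^2q^{A_1(A_1-d)}\qb{A_1}d. \]
For $n=4$ the condition is $3A_1+4A_2+3A_3=6(m-1)$. Put $M_1=3(m-1)-2A_2-2A_3$ and $M_2=m-1-A_3$. Then
\[ \xi_m(w)=m^3q^{A_1M_1+A_2M_2}\sum_{k=0}^{A_1}\qb{A_1}k\qb{2A_1-2k}{M_1-2k}\qb{A_2+k}{M_2}. \]
\end{ex}

\subsection{Replacing the staircase monomial}

We avoid specializing the sum $G$ by testing $D_w$ on a different polynomial.

\begin{lem}\label{lem:test}
If $w\in W_{\aff}$ has length $N$, then $D_w=\xi_m(w)J$ and $\xi_m(w)=D_w(y^\rho W_\theta)$.
\end{lem}

\begin{proof}
The first statement is observed in \cite{EJY1}, and we include the argument. The diagonal subgroup of $G(m,m,n)$ has order $m^{n-1}$. Summing over it, and then over $\Sn$, shows that $J(y^b)=0$ unless the $b_i$ are distinct and congruent modulo $m$. So $J$ vanishes in degrees below $N$, and in degree $N$
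\begin{equation}\label{eq:Jtop}
J(f)=\sum_{\sigma\in\Sn}\sgn(\sigma)\,[y^{\sigma(m\rho)}]f.
\end{equation}
The basic invariants of $G(m,m,n)$ have degrees $m,2m,\dots,(n-1)m$ and $n$. Hence the polynomial ring is free over the invariants, with one basis element in degree $N$ and the others in lower degrees. Both $D_w$ and $J$ are linear over the invariants, kill the lower basis elements, and send the top one to a scalar. Since $J(y^{m\rho})=1$, we get $D_w=\xi_m(w)J$.

For symmetric $f$ of degree $|\theta|$, equation \eqref{eq:Jtop} gives $J(y^\rho f)=[y^{m\rho}]\,\mathsf A_\rho f$. This is the coefficient of $S_\theta$ in $f$, which is $1$ for $f=W_\theta$.
\end{proof}

\subsection{Evaluation of the remaining factors}

\begin{proof}[Proof of Theorem \ref{thm:rou}]
The identities in \eqref{eq:tosym}, for $f=W_\theta$, and in Corollary \ref{cor:K} involve only Laurent polynomials in $q$, so they can be specialized. Together with Lemma \ref{lem:test} they give
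\[ \xi_m(w)=(t)_\theta\sum_g\ch(w,g;y^\rho)K(g,\theta). \]
We have $(t)_{m-1}=m$, so $(t)_\theta=m^{n-1}$. This is \eqref{eq:xi}. Next, $-q^{1+\theta^{(j)}}=-q^m=1$. Substituting this in \eqref{eq:F} turns Corollary \ref{cor:K}(3) into \eqref{eq:Krou}.

If $w=gw_0$, then $D_w(y^\rho W_\theta)=D_g(W_\theta)=m^{n-1}K(g,\theta)$, and the vanishing statement is Corollary \ref{cor:K}(2). If $g=\pi^j\tau_a$, then only $\kappa=0$ occurs in \eqref{eq:Krou}, which gives \eqref{eq:xipure}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trace}]
We have $\lambda=\theta'$. By Lemma \ref{lem:cyclic}, $g=\pi^r\sigma_{\lambda_r}\cdots\sigma_{\lambda_1}$ is Grassmannian of shape $\theta$, and $D_g=\pi^rC_1^{m-1}\cdots C_{n-1}^{m-1}$. Since $\pi s_i\pi^{-1}=s_{i+1}$, the element $g$ lies in $W_{\aff}$ and is represented by $\un b_r\cdots\un b_1$. This word has length $|\theta|=\ell(g)$, so it is reduced, and $w=gw_0$ has length $N$. By Theorem \ref{thm:rou} and Corollary \ref{cor:K}(2), $\xi_m(w)=m^{n-1}K(g,\theta)=m^{n-1}$. Every word of length $N$ gives a multiple of $J$, which proves the last statement.
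\end{proof}

\end{document}
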